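\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Calc}{\operatorname{Calc}^1}
\newcommand{\EEModE}{{}_E\!\Mod_E}
\newcommand{\EModE}{{}_{E_0}\!\Mod_{E_0}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}
\title{Canonical differential calculi via quotients of coproducts}
\author{Claude}
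\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18C35, 18M05; Secondary 18A32, 18A40, 58B34}

\begin{abstract}
Flood, Lobbia, and Tendas proved that a locally presentable category $\E$ carries a canonical first order differential calculus once it is equipped with an accessible, continuous, faithful isofibration to the monoids in a suitable additive category $\V$.
We give a short direct proof of their theorem.
For a morphism $B\to E$ of $\E$, we construct the $E$-bimodule that it generates as a quotient of the coproduct $E\amalg B$.
All the assertions of the theorem follow from two instances of this construction.
No category of monoids, bimodules, or retractions has to be shown locally presentable.
The proof also shows that the canonical functor from $\E$ to first order differential calculi in $\V$ exists without the accessibility hypotheses on the isofibration and on the tensor product.
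\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Commutative algebras have their K\"ahler differentials and $C^\infty$-rings have their de Rham forms.
An associative algebra, on the other hand, usually supports many first order differential calculi in the sense of Woronowicz \cite{Wor}, and one would like a functorial way to select one.
Flood, Lobbia, and Tendas \cite{FLT} make such a selection for the objects of a category $\E$ equipped with a faithful isofibration $(-)_0\colon\E\to\Mon(\V)$, where $\V$ is monoidal and additive.
They introduce a category $\Mod(\E)$ of split square-zero extensions in $\E$, and obtain the calculus from a left adjoint $L'$ to the functor $U'\colon\Mod(\E)\to\E$ which takes the total object of an extension.

Their main theorem \cite[Theorem~4.3.4]{FLT}\footnote{We follow the numbering of the version of \cite{FLT} in which $\Mod(\E)$ is defined by means of retractions.} assumes local presentability, accessibility, and continuity, and has four conclusions.
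The adjoint $L'$ exists, with $L'E$ an extension of $E$ itself.
The functor $(-)_0$ has a factorization property, called being weakly $\V$-geometrical.
Free $E$-bimodules exist.
Finally, $L'E$ is generated by its differential.

In this article we derive all four from one construction.
The model is the description of K\"ahler differentials as $D/D^2$, where $D$ is the kernel of the codiagonal of a commutative algebra (cf.~\cite[Section~II.8]{Har}).
In a general $\E$ there are no ideals to divide by.
We therefore take the joint image of the relevant maps from the coproduct \emph{to} square-zero extensions.
That image is itself a square-zero extension, because an equation can be checked on a jointly monic family.

\subsection{Some implications}
The construction of $L'$ uses no accessibility of $\otimes$ or of $(-)_0$.
Both hypotheses can therefore be removed from \cite[Corollary~4.3.5]{FLT}, which provides the functor $\E\to\Calc(\V)$ (cf.~Corollary~\ref{cor:calc}).
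Moreover, $U'L'E$ is always a quotient of $E\amalg E$, and the differential is the difference of the two injections.
For models of a Lawvere theory the quotient can be written down (cf.~Example~\ref{eg:lawvere}).

\subsection{Overview of results}
Section~\ref{sec:prelim} contains the definitions and two elementary lemmas.
In Section~\ref{sec:main} we carry out the construction (Proposition~\ref{prop:key}) and deduce the theorem (Theorem~\ref{thm:main}).
In Section~\ref{sec:ordinary}, which is not needed for the theorem, we pass to calculi in $\V$.
Beyond elementary category theory we use only the three textbook facts listed in Section~\ref{sec:lp}, and we apply them only to $\E$, $\V$, and the forgetful functor between them.
No result of \cite{FLT} is assumed.

\subsection{Alternative approaches}
The proof in \cite{FLT} is the only earlier one known to us.
It starts from the local presentability of $\Mon(\V)$ and deduces that of $\Mod(\V)$ from a theorem of Makkai and Par\'e on Grothendieck constructions \cite[Theorem~5.3.4]{MP}.
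It then applies Bird's limit theorem \cite{Bird} twice, to $\Mod(\E)$ and to its fibres, in order to invoke the adjoint functor theorem for each (cf.~\cite[Proposition~3.4.6 and Lemma~4.3.2]{FLT}).
This does not determine the base of $L'E$.
To identify it, weak geometricity is proved by a pullback argument and then used to split the unit \cite[Lemma~4.3.3 and Proposition~4.2.3]{FLT}.
Proposition~\ref{prop:key} replaces these steps: the base is $E$ by construction, and weak geometricity is a consequence.

The ingredients of our argument have well known precedents.
Dubuc and Kock \cite{DK} extended the formula $D/D^2$ to Fermat theories.
Closest to the present work are \cite[Examples~4.5.14 and~4.5.16]{FLT}, where the calculi of Poisson and Rota--Baxter algebras are described, after the general theorem, as quotients of $E\amalg E$ by explicit ideals.
Building a free object as an image in a product goes back to Birkhoff \cite{Bir}, and Lemma~\ref{lem:image} is a standard categorical form of that idea (cf.~\cite[Sections~15 and~16]{AHS} and \cite{Bor}).
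Allowing an arbitrary morphism $B\to E$ imitates the abelianization functor for Beck modules \cite{Beck}, studied for locally presentable categories in \cite{Vaq}.
That theory does not apply directly, since an object of $\Mod(\E)$ need not be a Beck module \cite[Remark~4.5.15]{FLT}.
The short verification of surjectivity in Theorem~\ref{thm:main}(iv) and the passage to an image in Corollary~\ref{cor:calc} follow \cite{FLT}.

\section{Preliminaries: Factorizations and square-zero extensions}\label{sec:prelim}

In this section we fix our conventions and recall the definitions of \cite{FLT} which enter the theorem.
Throughout, $\V$ is an additive category with kernels, equipped with a monoidal structure that is additive in each variable; associators and unitors are suppressed.
The multiplication and unit of any monoid are written $m$ and $i$.
We fix a faithful isofibration $(-)_0\colon\E\to\Mon(\V)$ and write $G\colon\E\to\V$ for its composite with the forgetful functor.
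Maps into a product are written $(f,g)$, and maps out of a coproduct $[f,g]$.

\subsection{Locally presentable categories}\label{sec:lp}

A functor is \emph{continuous} if it preserves small limits, and \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$.
The tensor product is \emph{accessible in each variable} if, for some $\lambda$, all the functors $W\otimes-$ and $-\otimes W$ preserve $\lambda$-filtered colimits (cf.~\cite[Proposition~4.5.3 and Corollary~4.5.7]{FLT}).
We use the following facts.
\begin{enumerate}[label=(LP\arabic*)]
\item A locally presentable category is complete, cocomplete, and co-wellpowered \cite[1.28 and 1.58]{AR}.
\item In a locally presentable category every morphism is an epimorphism followed by a strong monomorphism \cite[1.61]{AR}.
Here a monomorphism $j$ is \emph{strong} if every equation $ja=be$ with $e$ epic admits a \emph{diagonal}, that is, a map $c$ with $ce=a$ and $jc=b$.
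\item A continuous accessible functor between locally presentable categories has a left adjoint \cite[1.66]{AR}.
\end{enumerate}

\begin{lemma}\label{lem:image}
Let $(f_\alpha\colon P\to C_\alpha)$ be a family of morphisms, indexed by a class, in a locally presentable category.
There are an epimorphism $q\colon P\to Q$ and morphisms $t_\alpha\colon Q\to C_\alpha$ with $f_\alpha=t_\alpha q$, such that some small subfamily of $(t_\alpha)$ is jointly monic.
\end{lemma}
\begin{proof}
Write $f_\alpha=j_\alpha e_\alpha$ with $e_\alpha\colon P\to Q_\alpha$ epic and $j_\alpha$ monic.
By co-wellpoweredness there is a set $S$ of indices such that each $e_\alpha$ is isomorphic, as a quotient of $P$, to some $e_\sigma$ with $\sigma\in S$.
Factor $(e_\sigma)_{\sigma\in S}\colon P\to\prod_{\sigma\in S}Q_\sigma$ as an epimorphism $q$ followed by a monomorphism $n$.
Every $e_\alpha$, and hence every $f_\alpha$, factors through $q$.
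For $\sigma\in S$ the factorizations are $t_\sigma=j_\sigma\operatorname{pr}_\sigma n$, and these are jointly monic.
\end{proof}

\subsection{Bimodules over objects of \texorpdfstring{$\E$}{E}}

The category $\Mod(\V)$ consists of pairs $(A,M)$ of a monoid $A$ and an $A$-bimodule $M$.
A morphism $(f,h)\colon(A,M)\to(B,N)$ is a monoid map $f$ together with a bimodule map $h\colon M\to f^*N$, where $f^*$ is restriction of scalars.
The \emph{square-zero extension} $U(A,M)$ is the monoid $A\oplus M$ with unit $(i,0)$, whose multiplication is given by $m$ on $A\otimes A$, by the actions on $A\otimes M$ and $M\otimes A$, and by zero on $M\otimes M$.

\begin{defi}[{\cite[Sections~4.1 and~4.2]{FLT}}]
An object $X$ of $\Mod(\E)$ is a pair $KX=(A,M)\in\Mod(\V)$ together with a retraction
\[
V'X\xrightarrow{\ s_X\ }U'X\xrightarrow{\ p_X\ }V'X,\qquad p_Xs_X=1,
\]
in $\E$ which $(-)_0$ sends to the inclusion and projection $A\to U(A,M)\to A$.
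A morphism $l\colon X\to Y$ consists of maps $V'l$ and $U'l$ commuting with the sections and the projections, together with a morphism $Kl=(f,h)$ such that $(V'l)_0=f$ and $(U'l)_0=f\oplus h$.

The category $\EEModE$ of \emph{$E$-bimodules} is the fibre of $V'$ over $E$, so its morphisms satisfy $V'l=1_E$.
Sending $X$ to $M$ defines forgetful functors $J_E\colon\EEModE\to\EModE$ and $V_E\colon\EEModE\to\V$.
\end{defi}

\begin{lemma}\label{lem:recognition}\leavevmode
\begin{enumerate}[(i)]
\item Let $X,Y\in\Mod(\E)$, and let $g\colon V'X\to V'Y$ and $t\colon U'X\to U'Y$ satisfy $ts_X=s_Yg$ and $p_Yt=gp_X$.
Then there is a unique $l\colon X\to Y$ with $V'l=g$ and $U'l=t$.
\item Let $E\xrightarrow{s}Q\xrightarrow{p}E$ be a retraction in $\E$, and let $k\colon N\to Q_0$ be the kernel of $p_0$ in $\V$.
If $m(k\otimes k)=0$, then after replacing $Q$ by an isomorphic object, $(s,p)$ is the retraction of an object of $\EEModE$.
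\end{enumerate}
\end{lemma}
\begin{proof}
(i). The two equations force $t_0=g_0\oplus h$ for a unique $h$ in $\V$.
Multiplicativity of $t_0$ on the two mixed summands says that $h$ is a bimodule map along $g_0$.

(ii). Let $E_0$ act on $Q_0$ through $s_0$.
Then $p_0$ is a bimodule map, so the actions restrict to $N$.
Since $p_0s_0=1$, the map $[s_0,k]\colon E_0\oplus N\to Q_0$ is invertible in $\V$, and it identifies $s_0$ and $p_0$ with the inclusion and projection.
It is a monoid map out of $U(E_0,N)$: it preserves the unit and the products on $E_0\otimes E_0$ because $s_0$ does, the mixed products by definition of the actions, and those on $N\otimes N$ by hypothesis.
Lift its inverse along the isofibration $(-)_0$ to an isomorphism out of $Q$, and transport $s$ and $p$.
\end{proof}

\subsection{First order \texorpdfstring{$\E$}{E}-differential calculi}

\begin{defi}[{\cite[Definitions~4.1.4 and~4.2.5]{FLT}}]
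The functor $(-)_0$ is \emph{weakly $\V$-geometrical} if each $f\colon E\to U'X$ for which $(p_Xf)_0$ is a monomorphism of monoids can be written as $f=U'l\circ a$.
Here $l\colon Y\to X$ is required to have $KY=(E_0,N)$ for some $N$, and $a\colon E\to U'Y$ is required to lie over a map with first component $1_{E_0}$.
The functor is \emph{$\V$-geometrical} if, in addition, each $V_E$ has a left adjoint $L_E$.
\end{defi}

\begin{defi}[{\cite[Definitions~4.2.1 and~4.2.6]{FLT}}]
Suppose that $(-)_0$ is $\V$-geometrical.
Let $\Omega\in\EEModE$, with $K\Omega=(E_0,\Omega_0)$, and let $d\colon E_0\to\Omega_0$ be a map in $\V$.
The pair $(\Omega,d)$ is a \emph{first order $\E$-differential calculus over $E$} if:
\begin{enumerate}[(i)]
\item (strong Leibniz) $(1,d)\colon E_0\to E_0\oplus\Omega_0$ underlies a morphism $E\to U'\Omega$ of $\E$;
\item (surjectivity) the transpose $d^t\colon L_E(E_0)\to\Omega$ is epic in $\EEModE$.
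\end{enumerate}
\end{defi}

\section{Constructing the canonical calculus}\label{sec:main}

In this section we attach an $E$-bimodule to each morphism $u\colon B\to E$, and prove the theorem by making two choices of $u$.
We end with a class of examples.

\subsection{The coproduct construction}

\begin{prop}\label{prop:key}
Assume that $\E$ is locally presentable and that $G$ is continuous.
For each $u\colon B\to E$ in $\E$ there are $\Omega[u]\in\EEModE$ and $\eta\colon B\to U'\Omega[u]$, with $p_{\Omega[u]}\eta=u$, having the following property.
Given
\begin{equation}\label{eq:test}
X\in\Mod(\E),\qquad g\colon E\to V'X,\qquad f\colon B\to U'X\qquad\text{with}\quad p_Xf=gu,
\end{equation}
there is a unique $l\colon\Omega[u]\to X$ such that $V'l=g$ and $U'l\circ\eta=f$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:image} to the family consisting of $[1_E,u]\colon E\amalg B\to E$ and of the maps
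\[
[s_Xg,f]\colon E\amalg B\longrightarrow U'X,
\]
one for each triple \eqref{eq:test}.
We obtain an epimorphism $q=[s,\eta]\colon E\amalg B\to Q$, a map $p\colon Q\to E$, and for each triple a map $t\colon Q\to U'X$.
They satisfy
\begin{equation}\label{eq:relations}
ps=1_E,\qquad p\eta=u,\qquad ts=s_Xg,\qquad t\eta=f,\qquad p_Xt=gp.
\end{equation}
The first four equations hold by construction, and the last because $p_Xtq=[g,gu]=gpq$.

Let $k\colon N\to Q_0$ be the kernel of $p_0$ in $\V$, and set $\nu:=m(k\otimes k)$.
Then $p_0\nu=m(p_0k\otimes p_0k)=0$.
For a triple with $KX=(A,M)$ we have $(p_X)_0t_0k=g_0p_0k=0$, so $t_0k$ factors through the summand $M$.
The multiplication of $A\oplus M$ vanishes on $M\otimes M$, and therefore
\[
t_0\nu=m(t_0k\otimes t_0k)=0.
\]
Since $G$ preserves products and monomorphisms, it preserves small jointly monic families.
Hence $p_0$ and the maps $t_0$ are jointly monic in $\V$, and $\nu=0$.
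By Lemma~\ref{lem:recognition}(ii) we may assume that $(s,p)$ is the retraction of an object $\Omega[u]\in\EEModE$.

For each triple, \eqref{eq:relations} and Lemma~\ref{lem:recognition}(i) give the required $l$, with $U'l=t$.
Any other solution $l'$ satisfies $U'l'\circ q=[s_Xg,f]=tq$.
Thus $U'l'=t$, and $l'=l$ by Lemma~\ref{lem:recognition}(i).
\end{proof}

\subsection{The existence theorem}

The following is \cite[Theorem~4.3.4]{FLT}, with its conclusions listed separately.

\begin{theo}[Flood--Lobbia--Tendas]\label{thm:main}
Suppose that $\V$ and $\E$ are locally presentable, that $\otimes$ is accessible in each variable, and that the faithful isofibration $(-)_0\colon\E\to\Mon(\V)$ is continuous and accessible. Then:
\begin{enumerate}[(i)]
\item $U'\colon\Mod(\E)\to\E$ has a left adjoint $L'$ such that, for every $E$, the object $\Omega:=L'E$ lies in $\EEModE$ and the unit $\eta_E$ lies over a map of the form $(1,d)\colon E_0\to E_0\oplus\Omega_0$;
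\item $(-)_0$ is weakly $\V$-geometrical;
\item every $V_E$ has a left adjoint $L_E$, so that $(-)_0$ is $\V$-geometrical;
\item $(L'E,d)$ is a first order $\E$-differential calculus over $E$.
\end{enumerate}
\end{theo}
\begin{proof}
The forgetful functor $\Mon(\V)\to\V$ creates limits, so $G$ is continuous and Proposition~\ref{prop:key} applies.

(i). Put $L'E:=\Omega[1_E]$ and $\eta_E:=\eta$.
Since $p_{L'E}\eta_E=1_E$, the map $(\eta_E)_0$ has the form $(1,d)$.
Let $f\colon E\to U'X$.
Any $l\colon L'E\to X$ with $U'l\circ\eta_E=f$ satisfies $V'l=V'l\circ p_{L'E}\eta_E=p_Xf$.
By Proposition~\ref{prop:key} with $g=p_Xf$, there is exactly one such $l$.
Thus $\eta_E$ is a universal arrow from $E$ to $U'$.

(ii). The factorization $f=U'l\circ\eta_E$ just obtained has the required form, with $Y=L'E$.

(iii). Choose $\lambda$ such that $\otimes$ preserves $\lambda$-filtered colimits in each variable.
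The diagonal of a filtered category is final, so the functors $W\mapsto W^{\otimes n}$ preserve these colimits, and hence $\Mon(\V)\to\V$ creates them.
Thus $G$ is accessible, and by (LP3) it has a left adjoint $F$.

Given $W\in\V$, let $z\colon FW\to E$ be the transpose of the zero map $W\to E_0$.
For $X\in\EEModE$ with $KX=(E_0,M)$, Proposition~\ref{prop:key} with $g=1_E$ and the adjunction $F\dashv G$ give bijections
\begin{align*}
\EEModE(\Omega[z],X)
&\cong\{f\colon FW\to U'X\mid p_Xf=z\}\\
&\cong\{w\colon W\to E_0\oplus M\mid (p_X)_0w=0\}\\
&\cong\V(W,V_EX),
\end{align*}
natural in $X$. We may therefore take $L_EW:=\Omega[z]$.

(iv). The strong Leibniz condition is witnessed by $\eta_E$.
Let $a,b\colon L'E\to X$ in $\EEModE$ satisfy $ad^t=bd^t$, that is, $V_E(a)d=V_E(b)d$.
Then $U'a\circ\eta_E$ and $U'b\circ\eta_E$ both lie over $(1,V_E(a)d)$.
They are equal by faithfulness, so $a=b$ by (i).
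\end{proof}

\begin{rmk}\label{rmk:hypotheses}
The two accessibility hypotheses served only to produce $F$ in (iii).
Parts (i) and (ii) hold without them, and the proof of (iv) is valid whenever $L_E$ exists.
\end{rmk}

\subsection{Algebraic examples}

\begin{eg}[Lawvere theories]\label{eg:lawvere}
Let $\V$ be the category of modules over a commutative ring $\Bbbk$, and let $\E$ be the category of models of a Lawvere theory under that of unital associative $\Bbbk$-algebras.
For $E\in\E$, let $D$ be the kernel of the codiagonal $E\amalg E\to E$.
Let $q=[s,\eta]\colon E\amalg E\to Q$ be the quotient by the smallest congruence that identifies $xy$ with $0$ for all $x,y\in D$.

Take $u=1_E$ in the proof of Proposition~\ref{prop:key}.
Each map $[s_Xg,f]$ sends $D$ into the square-zero summand, so it factors through $q$, as does the codiagonal.
Since $q$ is surjective, the kernel of the induced map $p\colon Q\to E$ is $q(D)$, whose square is zero.
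The rest of that proof uses no other property of the epimorphism $q$.
Hence
\[
U'L'E\cong Q,\qquad \Omega_0\cong q(D),\qquad dx=\eta(x)-s(x).
\]
For Poisson and Rota--Baxter algebras these are the objects described in \cite[Examples~4.5.14 and~4.5.16]{FLT}, and this supplies the verification of their universal property, which is omitted there.
\end{eg}

\section{First order differential calculi in \texorpdfstring{$\V$}{V}}\label{sec:ordinary}

In this section we deduce the companion result \cite[Corollary~4.3.5]{FLT}, without its accessibility hypotheses.

Let $M$ be a bimodule over a monoid $A$, and let $d\colon A\to M$ be a map in $\V$.
We write $1\cdot d$ and $d\cdot1$ for the maps $A\otimes A\to M$ obtained by composing $1\otimes d$ and $d\otimes1$ with the actions, and similarly $1\cdot d\cdot1\colon A^{\otimes3}\to M$.
The map $d$ is a \emph{derivation} if $dm=1\cdot d+d\cdot1$; precomposing with $i\otimes i$ then gives $di=0$.
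If moreover $1\cdot d$ is epic in $\V$, then $(M,d)$ is a \emph{first order differential calculus} over $A$.
These calculi form a category $\Calc(\V)$, whose morphisms are those of $\Mod(\V)$ that commute with the derivations.
We denote the forgetful functor by $J\colon\Calc(\V)\to\Mod(\V)$.

\subsection{The universal calculus}

Let $\iota\colon\Omega^1_A\to A\otimes A$ be the kernel of the bimodule map $m$, and define $d_A\colon A\to\Omega^1_A$ by $\iota d_A=i\otimes1-1\otimes i$.
The next lemma is classical for algebras (cf.~\cite{CQ}), and is contained in \cite[Propositions~3.2.2 and~3.4.3]{FLT} for monoids.

\begin{lemma}\label{lem:universal}
The pair $(\Omega^1_A,d_A)$ is a first order differential calculus.
Every derivation $d\colon A\to M$ equals $hd_A$ for a unique bimodule map $h\colon\Omega^1_A\to M$.
\end{lemma}
\begin{proof}
The unit laws give
\[
\iota(1\cdot d_A)=1_{A\otimes A}-(1\otimes i)m,\qquad \iota(d_A\cdot1)=(i\otimes1)m-1_{A\otimes A}.
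\]
Their sum is $\iota d_Am$, so $d_A$ is a derivation.
As $m\iota=0$, the first equation gives $(1\cdot d_A)\iota=1$, so $1\cdot d_A$ is epic.

Given $d$, the equation $dm\iota=0$ allows us to set $h:=(1\cdot d)\iota=-(d\cdot1)\iota$.
The first expression is left linear and the second is right linear.
Also $hd_A=d$, because $di=0$.
Finally, any bimodule map $h'$ with $h'd_A=d$ satisfies $h'=h'(1\cdot d_A)\iota=(1\cdot d)\iota$.
\end{proof}

A monoid map $f\colon A\to B$ thus induces a unique bimodule map $f_u\colon\Omega^1_A\to f^*\Omega^1_B$ with $f_ud_A=d_Bf$.
This defines a functor $L_u\colon\Mon(\V)\to\Calc(\V)$.
A monoid map $A\to U(B,N)$ is the same as a monoid map $f\colon A\to B$ together with a derivation $A\to f^*N$, so the lemma also shows that $JL_u$ is left adjoint to $U$.

\subsection{The canonical functor}

\begin{cor}\label{cor:calc}
Suppose that $\V$ and $\E$ are locally presentable, that $\otimes$ preserves finite colimits in each variable, and that the faithful isofibration $(-)_0$ is continuous.
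Then there are a functor $\Calc_\E\colon\E\to\Calc(\V)$ and natural transformations
\[
\chi\colon L_u\circ(-)_0\Longrightarrow\Calc_\E,\qquad \beta\colon J\circ\Calc_\E\Longrightarrow KL',
\]
whose monoid components are identities.
The component $\beta_E$ is invertible provided that $J_E$ preserves epimorphisms and has a left adjoint $F_E$ whose unit at $E_0^{\otimes3}$ is epic.
\end{cor}
\begin{proof}
The adjoint $L'$ exists by Remark~\ref{rmk:hypotheses}.
Fix $E$ and write $A=E_0$, $KL'E=(A,M_E)$, and $(\eta_E)_0=(1,d_E)$.
Since $(\eta_E)_0$ is a monoid map, $d_E$ is a derivation, so $d_E=h_Ed_A$ for a bimodule map $h_E$.
Factor $h_E$ in $\V$ as an epimorphism followed by a strong monomorphism,
\[
\Omega^1_A\xrightarrow{\ e_E\ }C_E\xrightarrow{\ j_E\ }M_E.
\]
The maps $1_A\otimes e_E$ and $e_E\otimes1_A$ are epic, because $\otimes$ preserves finite colimits.
Taking diagonals therefore gives left and right actions on $C_E$ which $e_E$ and $j_E$ preserve.
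The bimodule axioms hold because $j_E$ is monic.
Then $d'_E:=e_Ed_A$ is a derivation and $1\cdot d'_E=e_E(1\cdot d_A)$ is epic.
We define $\Calc_\E(E)$ to be the calculus $(C_E,d'_E)$ over $A$.

Let $\phi\colon E\to E'$.
Naturality of $\eta$ gives $KL'\phi=(\phi_0,g)$ with $gd_E=d_{E'}\phi_0$.
Hence $gh_E=h_{E'}(\phi_0)_u$ by the uniqueness in Lemma~\ref{lem:universal}.
Taking a diagonal gives $c_\phi\colon C_E\to C_{E'}$ with
\begin{equation}\label{eq:naturality}
c_\phi e_E=e_{E'}(\phi_0)_u,\qquad j_{E'}c_\phi=gj_E.
\end{equation}
Since $j_{E'}$ is monic, the second equation shows that $(\phi_0,c_\phi)$ preserves the actions and the derivations, and is functorial in $\phi$.
The equations \eqref{eq:naturality} say that $\chi_E:=(1,e_E)$ and $\beta_E:=(1,j_E)$ are natural.

For the last claim, note that cokernels of bimodule maps are computed in $\V$, as $\otimes$ preserves them.
A bimodule map is therefore epic if and only if it is epic in $\V$.
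The free $A$-bimodule on $W$ is $A\otimes W\otimes A$, so $L_E=F_E(A\otimes-\otimes A)$ exists.
Moreover, $1\cdot d_E\cdot1$ is the unit $A^{\otimes3}\to J_EF_E(A^{\otimes3})$ followed by $J_E(d_E^t)$.
Both maps are epic, by the hypotheses and the proof of Theorem~\ref{thm:main}(iv).
Since $1\cdot d_E\cdot1=j_E(1\cdot d'_E\cdot1)$, the strong monomorphism $j_E$ is epic, and hence invertible.
\end{proof}

\begin{rmk}
In \cite{FLT} the map $h_E$ is factored in the category of bimodules instead of in $\V$.
The two factorizations agree.
Indeed, epimorphisms of bimodules are epic in $\V$, and the diagonal against $j_E$ of a square of bimodule maps is a bimodule map, since $j_E$ is monic.
Thus $j_E$ is also a strong monomorphism of bimodules, and $\Calc_\E$ is the functor of \cite[Corollary~4.3.5]{FLT}.
\end{rmk}

\end{document}
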